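\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rmq}{Remark}[section]
\numberwithin{equation}{section}

\title{The energy critical Schr\"odinger equation outside a non-trapping
obstacle, by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ivanovici and Planchon on the quintic
Schr\"odinger equation outside a non-trapping obstacle in $\R^3$: local
well-posedness in $H^1_0$, with global existence and scattering for small data.
Local smoothing and integration by parts suffice to place the nonlinearity in
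$L^1_tH^1_0$. No parametrix, spectral cluster estimate or $L^p$
Littlewood--Paley theory is used. We also obtain uniqueness in the whole class
$C_tH^1_0$.
\end{abstract}

\section{Introduction}

On $\R^3$, the local theory of the quintic Schr\"odinger equation in the energy
space is a consequence of Strichartz estimates \cite{CW}, and these come from
the explicit kernel of the flow. Outside an obstacle there is no such kernel.
If the obstacle is non-trapping, one still has the local smoothing effect of
Burq, G\'erard and Tzvetkov \cite{BGT}. Planchon and Vega \cite{PV} used it to
control the boundary terms in the interaction Morawetz identity of
\cite{CKSTT1}, and obtained a scale invariant $L^4_{t,x}$ bound. This puts each
dyadic block of an $H^1_0$ linear solution in $L^4_tL^\infty_x$. The bounds for
the blocks are only square summable, so their argument treats every power below
the quintic one and stops there. Ivanovici \cite{I} reached the quintic power
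for strictly convex obstacles. For a general non-trapping obstacle we know of
two proofs:
\begin{itemize}
\item Ivanovici and Planchon \cite{IP}, to whom the theorem is due, turn the
spectral cluster bounds of Smith and Sogge \cite{SS} into an $L^5_xL^2_t$
estimate. They then iterate in Banach-valued Besov spaces, for which they
develop product estimates;
\item Blair, Smith and Sogge \cite{BSS} prove the full $L^4_tL^\infty_x$
estimate, after which the iteration is immediate. This is the simpler proof, and
the one in current use (see for instance \cite{CRZ}). The work is in the linear
estimate, which requires the angular decomposition and the wave packet
parametrix of \cite{SS}, as well as Littlewood--Paley theory on domains.
\end{itemize}
Thus both proofs add to local smoothing a microlocal analysis of the waves that
graze the boundary.

Our purpose is to show that this addition is unnecessary: the identity used in
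\cite{PV} already reaches the critical power. The iteration does not need a
linear solution to be in $L^4_tL^\infty_x$. It only needs a product of five of
them to be in $L^1_tH^1_0$. We proceed as follows.
\begin{itemize}
\item The virial identity for $u(t,y)v(t,x)$ gives a bilinear $L^2_{t,x}$
estimate. This estimate is due to Planchon \cite{P}, who adapted an argument of
Dodson \cite{D} based on \cite{PV}. We give a complete proof, shortened by a
radial weight and by Caccioppoli's inequality.
\item In a product of five dyadic blocks, we put the lowest frequency in
$L^\infty_{t,x}$, the next two in $L^4_tL^\infty_x$, and the product of the two
highest in $L^2_tH^1$. This gains a factor $(N_{\min}/N_{\max})^{1/2}$, which
pays for all the summations. Such gains are familiar from the periodic problem
\cite{HTT}, where they are used in the spaces $U^2$ and $V^2$. Here the time
exponent is $1$, so Minkowski's inequality replaces those spaces.
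\item Existence, Lipschitz dependence and scattering follow from one contraction
argument.
\end{itemize}
Well-posedness in the iteration space is then established, at the end of Section
\ref{sec:fixed}. The statement in \cite{IP} names a different uniqueness class.
To recover that statement in full, we prove uniqueness among all $C_tH^1_0$
solutions in Section \ref{sec:uniq}, and we check in the Appendix that the
solution lies in the class of \cite{IP}. On $\R^3$, unconditional uniqueness is
derived from the endpoint Strichartz estimate \cite[Section 16]{CKSTT2}, which
is not available here. We have not found it in the literature for non-trapping
domains.

\begin{rmq}
The method relies on the Dirichlet condition. It does not reprove the sharp
linear estimates of \cite{IP,BSS}, which hold for the Neumann condition too, and
we do not discuss the subquintic results of \cite{IP}.
\end{rmq}

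\section{Statement of results}

Throughout, $\Omega=\R^3\setminus\Theta$, where $\Theta\ne\emptyset$ is a
smooth, compact, non-trapping obstacle, and $\Delta_D$ is the Dirichlet
Laplacian. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. Time norms are
taken over $\R$ in $L^p_t$, over $(-T,T)$ in $L^p_T$, and over $I$ in $L^p_I$.
The equation is
\begin{equation}\label{nls}
i\partial_tu+\Delta_Du=F(u):=\pm|u|^4u,\qquad u|_{t=0}=u_0 .
\end{equation}
A \emph{solution} on an interval $I\ni0$ is a function
$u\in C(I,H^1_0(\Omega))$ satisfying \eqref{nls} in the sense of distributions.
Since $F(u)\in C(I,L^{6/5})\subset C(I,H^{-1})$, this is equivalent to Duhamel's
formula. As in \cite{IP}, given a smooth dyadic partition of unity
$\Delta_j=\psi(-4^{-j}\Delta_D)$, the space $\dot B^{1,2}_5(L^r_T)$ is defined
by the norm
$(\sum_{j\in\mathbb Z}4^j\|\Delta_ju\|^2_{L^5_xL^r_T})^{1/2}$.

\begin{thm}\label{main}
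Let $u_0\in H^1_0(\Omega)$.
\begin{enumerate}
\item[(i)] For some $T=T(u_0)>0$, equation \eqref{nls} has a solution $u$ on
$[-T,T]$ with $F(u)\in L^1_TH^1_0$. The same $T$ works in a neighborhood of
$u_0$, on which the solution map is Lipschitz from $H^1_0$ to $C([-T,T],H^1_0)$.
\item[(ii)] There is $\eps_0(\Omega)>0$ such that, if
$\|\nabla u_0\|_2\le\eps_0$, the solution is global and
$\|u(t)-e^{it\Delta_D}u^\pm\|_{H^1_0}\to0$ as $t\to\pm\infty$, for some
$u^\pm\in H^1_0$.
\item[(iii)] Two solutions on the same interval with the same data coincide.
\item[(iv)] The solutions in (i) and (ii) belong, for finite $T$, to
$\dot B^{1,2}_5(L^2_T)\subset\dot B^{1,2}_5(L^{20/11}_T)$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 2.1]{IP}, where uniqueness is asserted in
$C([-T,T],H^1_0)\cap\dot B^{1,2}_5(L^{20/11}_T)$.

Apart from textbook facts, the proof of (i)--(iii) quotes a single result, which
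is also an input of \cite{IP} and \cite{BSS}. It is the local smoothing estimate
\cite[Proposition 2.7]{BGT}: if $H^s_D$ is the domain of $(1-\Delta_D)^{s/2}$,
so that $H^1_D=H^1_0$, then
\begin{equation}\label{ls}
\|\chi e^{it\Delta_D}f\|_{L^2(\R,H^{s+1/2}_D)}\le C_{\chi,s}\|f\|_{H^s_D},
\qquad \chi\in C_0^\infty(\R^3),\quad 0\le s\le1 .
\end{equation}
Two more standard estimates, needed only for (iv), are stated in the Appendix.

\section{Multilinear estimates}

For $N\in2^{\mathbb Z}$, let $P_N$, $P_{\le N}$ and $P_{>N}$ be the spectral
projectors of $\sqrt{-\Delta_D}$ on $(N/2,N]$, $[0,N]$ and $(N,\infty)$. Sharp
cutoffs will do, as we never need them to be bounded on $L^p$ for $p\neq2$. Let
$E_N$ be the range of $P_{\le N}$ in $L^2$. Its elements vanish on
$\partial\Omega$ and belong to every $H^k(\Omega)$, which justifies the
integrations by parts below. The operator $N^{-2}\Delta$ has norm at most one on
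$E_N$ and commutes with the flow. Hence \emph{a bound for all linear solutions
$u$ with data in the unit ball of $E_N$ also holds for $N^{-2}\Delta u$}. We use
this repeatedly.

The goal of this section is the following estimate.

\begin{thm}\label{quint}
Let $f_1,\dots,f_5\in H^1_0$ and $u_j=e^{it\Delta_D}f_j$. Then
$u_1\cdots u_5\in L^1_tH^1_0$, and for $s=0,1$,
\begin{equation}\label{five}
\|\nabla^s(u_1\cdots u_5)\|_{L^1_tL^2_x}\lesssim
\|\nabla f_1\|_2\cdots\|\nabla f_4\|_2\,\|\nabla^sf_5\|_2 .
\end{equation}
Any of the factors may be replaced by its complex conjugate.
\end{thm}

We deduce it from the bilinear estimate of \cite{P}, in the following form.

\begin{prop}\label{bil}
Let $K\le N$, and let $u,v$ be the linear solutions with data $f\in E_K$,
$g\in E_N$. Then
\begin{equation}\label{two}
K\|uv\|_{L^2_{t,x}}+\|u\nabla v\|_{L^2_{t,x}}+\|v\nabla u\|_{L^2_{t,x}}
\lesssim KN^{1/2}\|f\|_2\|g\|_2 .
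\end{equation}
If $g=P_Ng$, the first term may be replaced by $N\|uv\|_{L^2_{t,x}}$.
\end{prop}

\subsection{Three elementary facts}

For $K>0$, set $m_K(z)=K^3(1+K^2|z|^2)^{-7/2}$. Let $h\in H^2\cap H^1_0(\Omega)$.

\paragraph{A pointwise bound.}
By the maximum principle, the kernel of $(K^2-\Delta_D)^{-1}$ lies between $0$
and $e^{-K|x-y|}/(4\pi|x-y|)$. Since $e^{-2|z|}|z|^{-2}/m_1(z)$ is integrable on
$\R^3$, Cauchy--Schwarz and scaling give
\begin{equation}\label{point}
|h(x)|^2\lesssim\int_\Omega m_K(x-y)\bigl(|h|^2+|K^{-2}\Delta h|^2\bigr)(y)\,dy .
\end{equation}
H\"older's inequality then yields the Bernstein inequalities
\begin{equation}\label{bern}
\|h\|_\infty\lesssim K^{3/q}\bigl(\|h\|_q+\|K^{-2}\Delta h\|_q\bigr),
\qquad q=2,4 .
\end{equation}

\paragraph{Caccioppoli's inequality.}
Let $\phi\in W^{1,\infty}(\Omega)$. Integrating $|\phi|^2\bar h\Delta h$ by parts
gives
$\|\phi\nabla h\|_2^2\le\|\phi h\|_2\|\phi\Delta h\|_2
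+2\|h\nabla\phi\|_2\|\phi\nabla h\|_2$. Therefore
\begin{equation}\label{cacc}
\|\phi\nabla h\|_2\lesssim\|h\nabla\phi\|_2+K\|\phi h\|_2
+K\|\phi K^{-2}\Delta h\|_2 .
\end{equation}

\paragraph{The virial identity.}
Let $D$ be $\Omega$ or $\Omega\times\Omega$, with outer normal $n$. Let $U$ solve
$i\partial_tU+\Delta U=0$ in $D$, vanish on $\partial D$, and be continuous in
time with values in every $H^k(D)$. If $\rho$ is smooth and real, with bounded
derivatives of orders $1$ to $4$, then
\begin{equation}\label{virial}
\frac{d}{dt}\,2\Im\int_D\bar U\,\nabla\rho\cdot\nabla U
=\int_D\Bigl(4\nabla^2\rho(\nabla U,\nabla\bar U)-\Delta^2\rho\,|U|^2\Bigr)
-2\int_{\partial D}\partial_n\rho\,|\partial_nU|^2 .
\end{equation}
To see this, integrate
$2\partial_t\Im(\bar U\partial_jU)=\partial_j\Delta|U|^2
-4\sum_k\partial_k\Re(\partial_j\bar U\partial_kU)$ against $\partial_j\rho$, and
note that $\nabla U=n\,\partial_nU$ and $\Delta|U|^2=2|\partial_nU|^2$ on
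$\partial D$.

Our main weight is the usual regularized Morawetz weight
$\rho_K(z)=(K^{-2}+|z|^2)^{1/2}$ on $\R^3$. Direct computation gives
\begin{equation}\label{weight}
|\nabla\rho_K|\le\min(1,K|z|),\qquad
\nabla^2\rho_K\ge K^{-2}m_K\,\mathrm{Id},\qquad
-\Delta^2\rho_K=15\,m_K .
\end{equation}
If $u$ is a linear solution with data in the unit ball of $E_N$, then
integrating \eqref{virial} in time gives, uniformly in $K>0$ and $x_0\in\R^3$,
\begin{equation}\label{one}
\int_\R\!\int_\Omega m_K(x-x_0)\bigl(|u|^2+K^{-2}|\nabla u|^2\bigr)
\lesssim N+\int_\R\!\int_{\partial\Omega}|\nabla\rho_K(x-x_0)|\,|\partial_nu|^2 .
\end{equation}

\subsection{Proof of Proposition \ref{bil}}

We first control the boundary term by local smoothing, as in \cite{PV}.

\begin{lemma}\label{trace}
If $f\in E_N$, $\|f\|_2\le1$ and $u=e^{it\Delta_D}f$, then
$\int_\R\int_{\partial\Omega}|\partial_nu|^2\lesssim N$.
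\end{lemma}

\begin{proof}
Take $\rho,\chi\in C_0^\infty(\R^3)$ with $\partial_n\rho=1$ on $\partial\Omega$
and $\chi=1$ near the support of $\rho$. By \eqref{virial}, and then \eqref{ls}
with $s=1/2$,
\begin{equation}\label{rellich}
\int_\R\!\int_{\partial\Omega}|\partial_nu|^2
\lesssim N+\|\chi u\|^2_{L^2_tH^1}\lesssim N+1 .
\end{equation}
This settles the case $N\ge1$. If $N<1$, use \eqref{one} with $K=N$ and $x_0=0$.
Since $|\nabla\rho_N|\lesssim N$ on $\partial\Omega$, \eqref{rellich} gives
$\iint m_N|u|^2\lesssim N$. For $x\in\operatorname{supp}\chi$ we have
$m_N(x-y)\lesssim m_N(y)$, so \eqref{point} yields
$\int_\R\int_{\Omega\cap\operatorname{supp}\chi}|u|^2\lesssim N$. The same bound
holds for $\Delta u$. Now \eqref{cacc} with $\phi=\chi$ and $K=1$ gives
$\|\chi u\|^2_{L^2_tH^1}\lesssim N$, and the first inequality in \eqref{rellich}
concludes the proof.
\end{proof}

We turn to the proposition. Assume $\|f\|_2,\|g\|_2\le1$, write $\|\cdot\|$ for
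the $L^2_{t,x}$ norm, and set
\[
Q(A,B)^2=\int_\R\!\iint_{\Omega\times\Omega}
m_K(x-y)\,|A(t,y)|^2|B(t,x)|^2\,dx\,dy\,dt .
\]
Apply \eqref{virial} on $\Omega\times\Omega$ to $U=u(t,y)v(t,x)$ and
$\rho=\rho_K(x-y)$. The quantity being differentiated is $O(N)$. So is the time
integral of the boundary term, by Lemma \ref{trace} in one variable and
conservation of mass in the other. By \eqref{weight},
\begin{equation}\label{inter}
Q(u,v)^2+K^{-2}\int_\R\!\iint m_K(x-y)\,
|u(y)\nabla v(x)-v(x)\nabla u(y)|^2\lesssim N .
\end{equation}
For fixed $x$, the function $\phi(y)=m_K(x-y)^{1/2}$ satisfies
$|\nabla\phi|\lesssim K\phi$. Hence \eqref{cacc} and \eqref{inter} give
\[
Q(\nabla u,v)\lesssim K\,Q(u,v)+K\,Q(K^{-2}\Delta u,v)\lesssim KN^{1/2}.
\]
The second term of \eqref{inter} and the triangle inequality then give
$Q(u,\nabla v)\lesssim KN^{1/2}$. Applying \eqref{point} to $u$, we obtain
\[
\|uv\|\lesssim N^{1/2},\qquad\|u\nabla v\|\lesssim KN^{1/2}.
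\]
Finally, \eqref{cacc} with $\phi=v$ and $h=u$ gives
$\|v\nabla u\|\lesssim KN^{1/2}$. This proves \eqref{two}.

If $g=P_Ng$, then $N^2v=-\Delta\tilde v$ for a linear solution $\tilde v$ with
data in $E_N$ of norm at most $4$. By \eqref{two},
\[
N^2\|uv\|^2=\int_\R\!\int_\Omega\nabla\tilde v\cdot\nabla(|u|^2\bar v)
\le\|u\nabla\tilde v\|\bigl(\|u\nabla v\|+2\|v\nabla u\|\bigr)\lesssim K^2N ,
\]
which is the last assertion. \qed

\subsection{Proof of Theorem \ref{quint}}

Taking $u=v$ and $K=N$ in \eqref{two} gives the $L^4_{t,x}$ bound of \cite{PV}.
By \eqref{bern} and H\"older's inequality, it extends to
\begin{equation}\label{str}
\|e^{it\Delta_D}f\|_{L^4_tL^q_x}\lesssim N^{1-3/q}\|f\|_2,
\qquad f\in E_N,\quad4\le q\le\infty .
\end{equation}
Let $\|\phi\|_{H^1_N}=\|\nabla\phi\|_2+N\|\phi\|_2$. For $h\in E_K$ and $K\le N$,
the Leibniz rule and \eqref{cacc} give
\begin{equation}\label{mult}
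\|h\phi\|_{H^1_N}\lesssim
\bigl(\|h\|_\infty+\|K^{-2}\Delta h\|_\infty\bigr)\|\phi\|_{H^1_N}.
\end{equation}

Suppose first that $f_j=P_{N_j}f_j$, with $N_1\le\dots\le N_5$. Use \eqref{mult}
with $N=N_5$ to remove the factors $u_1,u_2,u_3$. Estimate the first in
$L^\infty_{t,x}$ by \eqref{bern}, the other two in $L^4_tL^\infty_x$ by
\eqref{str}, and $u_4u_5$ in $L^2_tH^1_{N_5}$ by Proposition \ref{bil}. This
gives
\begin{equation}\label{key}
\|u_1\cdots u_5\|_{L^1_tH^1_{N_5}}
\lesssim N_1^{3/2}\cdot N_2\cdot N_3\cdot N_4N_5^{1/2}\prod_{j=1}^5\|f_j\|_2
=\Bigl(\frac{N_1}{N_5}\Bigr)^{1/2}\prod_{j=1}^5N_j\|f_j\|_2 .
\end{equation}
None of these steps is affected by conjugating a factor.

For general data, set $c_{j,N}=N\|P_Nf_j\|_2$ for $j\le4$, and
$c_{5,N}=N^s\|P_Nf_5\|_2$. Whatever the order of $N_1,\dots,N_5$, we have
$N_{\max}^{s-1}N_5\le N_5^s$, so \eqref{key} gives
\[
\Bigl\|\nabla^s\prod_jP_{N_j}u_j\Bigr\|_{L^1_tL^2_x}
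\lesssim\Bigl(\frac{N_{\min}}{N_{\max}}\Bigr)^{1/2}\prod_jc_{j,N_j}.
\]
Consider the terms with $N_{\max}=2^kN_{\min}$. Once the two extreme frequencies
are fixed, there are at most $(k+1)^3$ choices for the other three. By
Cauchy--Schwarz in $N_{\min}$, these terms contribute at most
$C2^{-k/2}(k+1)^3\prod_j\|c_j\|_{\ell^2}$, which is summable in $k\geq0$. The
dyadic expansion thus converges absolutely in $L^1_tH^1_0$ and obeys
\eqref{five}. Its sum is $u_1\cdots u_5$, because $\sum_NP_Nu_j(t)$ converges to
$u_j(t)$ in $H^1_0\subset L^6$. \qed

\section{Local existence and uniqueness}

For an interval $I\ni0$, let $X(I)$ be the space of functions
\[
u(t)=e^{it\Delta_D}f-i\int_0^te^{i(t-t')\Delta_D}G(t')\,dt',
\qquad f\in H^1_0,\quad G\in L^1_IH^1_0 .
\]
For $s=0,1$, put $\|u\|_{X^s}=\|\nabla^sf\|_2+\|\nabla^sG\|_{L^1_IL^2_x}$; this
dominates $\sup_I\|\nabla^su(t)\|_2$. With the sum of the two norms, $X(I)$ is a
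Banach space.

The integral above is a superposition of the linear solutions with data
$e^{-it'\Delta_D}G(t')$, each multiplied by a cutoff in time. By Minkowski's
inequality, our space-time bounds for linear solutions therefore pass to $X(I)$,
with constants independent of $I$. In particular,
\begin{equation}\label{fiveX}
\|\nabla^s(u_1\cdots u_5)\|_{L^1_IL^2_x}\lesssim
\|u_1\|_{X^1}\cdots\|u_4\|_{X^1}\|u_5\|_{X^s},\qquad s=0,1,
\end{equation}
and the product is in $L^1_IH^1_0$. Here and in the next lemma, any factor may be
conjugated.

\begin{lemma}\label{small}
Let $u_0\in H^1_0$, $a=e^{it\Delta_D}P_{\le R}u_0$ and $0<\delta\le1$. Let
$u_1,\dots,u_4,z\in X(I)$, with $\|u_j-a\|_{X^1}\le\delta$. Then, for $s=0,1$,
\[
\|\nabla^s(u_1\cdots u_4z)\|_{L^1_IL^2_x}\le\kappa\|z\|_{X^s},\qquad
\kappa=C\delta(1+\|\nabla u_0\|_2)^3+C(R,u_0)|I| .
\]
If $u_0=0$, the last term is absent and $I=\R$ is allowed.
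\end{lemma}

\begin{proof}
Write $u_j=a+(u_j-a)$ and expand. The terms containing some $u_j-a$ are covered
by \eqref{fiveX}. The remaining term is $a^4z$. By H\"older's and Sobolev's
inequalities,
$\|\nabla^s(a^4z)\|_2\lesssim\|a\|_\infty^3(\|a\|_\infty+\|\nabla a\|_3)
\|\nabla^sz\|_2$, and $a(t)$ is bounded in $H^2(\Omega)$ uniformly in $t$.
\end{proof}

\subsection{Existence and scattering}\label{sec:fixed}

Let $a$ and $\kappa$ be as in Lemma \ref{small}, with $I=[-T,T]$. Choose $\delta$
small, then $R$ large, then $T$ small, so that
\[
\kappa\le\tfrac1{10},\qquad\|\nabla P_{>R}u_0\|_2\le\tfrac\delta8,\qquad
\|\nabla F(a)\|_{L^1_IL^2_x}\le\tfrac\delta4 .
\]
Let $v_0\in H^1_0$ satisfy $\|\nabla(v_0-u_0)\|_2\le\delta/8$. On the closed set
$\mathcal B=\{u\in X(I):\|u-a\|_{X^1}\le\delta\}$, define
\[
\Phi(u)(t)=e^{it\Delta_D}v_0-i\int_0^te^{i(t-t')\Delta_D}F(u(t'))\,dt' .
\]
The difference $F(u)-F(v)$ is a sum of five products of the type in Lemma
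\ref{small}, with $z=u-v$. Hence
$\|\Phi(u)-\Phi(v)\|_{X^s}\le\frac12\|u-v\|_{X^s}$ on $\mathcal B$, for $s=0,1$.
Moreover $\|\Phi(a)-a\|_{X^1}\le\delta/2$. So $\Phi$ is a contraction of
$\mathcal B$, and its fixed point is a Lipschitz function of $v_0$. This proves
(i).

Now run the same argument around $u_0=0$. Then $a=0$ and we may take $I=\R$. Every
$v_0\in H^1_0$ with $\|\nabla v_0\|_2\le\eps_0:=\delta/8$ thus has a global
solution with $F(u)\in L^1_tH^1_0$. By Duhamel's formula, $e^{-it\Delta_D}u(t)$
converges in $H^1_0$ as $t\to\pm\infty$. This proves (ii).

\subsection{Unconditional uniqueness}\label{sec:uniq}

For an arbitrary solution, $F(u)$ is not known to be in $L^1_tL^2_x$. We measure
it instead in $L^1+L^2\supset L^{6/5}$, with the norms
\[
\|h\|_{(\Lambda)}=\inf\{\Lambda^{3/2}\|h_1\|_1+\|h_2\|_2:\ h=h_1+h_2\},
\qquad\Lambda=1,2,4,\dots
\]
They are nondecreasing in $|h|$ and in $\Lambda$. Pairing $h\in L^{6/5}$ with
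elements of $E_N$ and using \eqref{bern}, we get
\begin{equation}\label{dual}
\|P_{\le N}h\|_2\lesssim\max\bigl(1,(N/\Lambda)^{3/2}\bigr)\|h\|_{(\Lambda)} .
\end{equation}

\begin{lemma}\label{rough}
Let $w\in C([0,\tau],H^1_0)$ satisfy $w(0)=0$ and
$(i\partial_t+\Delta_D)w=G\in C([0,\tau],L^{6/5})$. Set
$\eps=\sup_{[0,\tau]}\|\nabla w\|_2$. Then, uniformly in $\Lambda$ and $\tau$,
\[
\int_0^\tau\bigl\||w|^5\bigr\|_{(\Lambda)}\,dt
\lesssim\eps^4\int_0^\tau\|G\|_{(\Lambda)}\,dt .
\]
\end{lemma}

\begin{proof}
Let $w_N=P_Nw$, and define $A(t,x)\geq0$ by $A^4=\sum_NN^{1/2}|w_N|^4$. By
\eqref{bern}, $|w_N|\lesssim\min(\eps N^{1/2},AN^{-1/8})$. Summing the two
geometric series, as in Hedberg's argument \cite{H}, gives
$|w|\lesssim\eps^{1/5}A^{4/5}$ almost everywhere, that is,
\begin{equation}\label{hed}
|w|^5\lesssim\eps\sum_NN^{1/2}|w_N|^4 .
\end{equation}
The function $\zeta(t)=e^{-it\Delta_D}w_N(t)$ is $C^1$ with values in $E_N$. It
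satisfies $\zeta(0)=0$ and $\|\zeta'\|_2=\|P_NG\|_2$. Fix $q\in\{4,8\}$ and
$\sigma\in[0,\tau]$. Differentiating
$t\mapsto\|e^{i\sigma\Delta_D}\zeta(t)\|_q^4$, we find
\[
\|w_N(\sigma)\|_q^4\le4\int_0^\sigma
\|e^{i\sigma\Delta_D}\zeta(t)\|_q^3\,\|e^{i\sigma\Delta_D}\zeta'(t)\|_q\,dt .
\]
Integrate in $\sigma$. For each fixed $t$, apply H\"older's inequality and
\eqref{str} in the variable $\sigma$. Since $N\|w_N\|_2\le2\|\nabla w_N\|_2$, we
obtain
\[
N^{1/2}\int_0^\tau\|w_N\|_q^4\,dt
\lesssim N^{3/2-12/q}\int_0^\tau\|\nabla w_N\|_2^3\,\|P_NG\|_2\,dt .
\]
If $N\le\Lambda$, take $q=8$, which puts $|w_N|^4$ in $L^2$. If $N>\Lambda$, take
$q=4$, which puts it in $L^1$. In both cases \eqref{dual} gives
\[
N^{1/2}\int_0^\tau\bigl\||w_N|^4\bigr\|_{(\Lambda)}\,dt
\lesssim\int_0^\tau\|\nabla w_N\|_2^3\,\|G\|_{(\Lambda)}\,dt .
\]
Sum over $N$, using $\sum_N\|\nabla w_N(t)\|_2^3\le\eps^3$ and \eqref{hed}.
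\end{proof}

We now prove (iii). The set of times at which two solutions agree is closed, and
we must show that it is open. By time translation and reversal, it is enough to
show that any solution $v$ with data $u_0$ agrees on some interval $[0,\tau]$
with the solution $u$ of Section \ref{sec:fixed}.

Let $w=v-u$, $G=F(v)-F(u)$ and $I=[0,\tau]$. The quantity
$D_\Lambda=\int_I\|G\|_{(\Lambda)}\,dt$ is finite, and
$\eps=\sup_I\|\nabla w\|_2$ tends to $0$ with $\tau$. We have
\[
|G|\lesssim|w|^5+|u|^4|P_{\le\Lambda}w|+|u|^4|P_{>\Lambda}w| .
\]
The first term is handled by Lemma \ref{rough}. For the second,
$P_{\le\Lambda}w\in X(I)$, and
$\|P_{\le\Lambda}w\|_{X^0}\lesssim D_\Lambda$ by \eqref{dual}. Lemma \ref{small}
gives
\[
\|u^4P_{\le\Lambda}w\|_{L^1_IL^2_x}\lesssim\kappa D_\Lambda .
\]
Here $\kappa$ can be made as small as we like by choosing $\delta$, then $R$,
then $\tau$, because
$\|u-a\|_{X^1}=\|\nabla P_{>R}u_0\|_2+\|\nabla F(u)\|_{L^1_IL^2_x}$. For the
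third term, $\sum_NN^{7/8}\|P_Nf\|_2\lesssim\|f\|_{H^1}$ and \eqref{str} show
that $X(I)\subset L^4_IL^{24}_x$. Therefore
\[
\|u^4P_{>\Lambda}w\|_{L^1_IL^2_x}
\le\|u\|^4_{L^4_IL^{24}_x}\|P_{>\Lambda}w\|_{L^\infty_IL^3_x}
\le C(u)\,\eps\Lambda^{-1/2}.
\]
Altogether,
$D_\Lambda\le C(\eps^4+\kappa)D_\Lambda+C(u)\eps\Lambda^{-1/2}$. Fix $\tau$,
independently of $\Lambda$, so that $C(\eps^4+\kappa)\le1/2$. Then
$D_1\le D_\Lambda\to0$ as $\Lambda\to\infty$. Thus $G=0$, and $w=0$ on
$[0,\tau]$. \qed

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}

We prove part (iv) of Theorem \ref{main}, which was not used above. It suffices
to show that, for finite $T$ and uniformly in $N$,
\begin{equation}\label{l5}
\|e^{it\Delta_D}f\|_{L^5_xL^2_T}\le C_T\|f\|_2\qquad\text{if }f=P_Nf .
\end{equation}
Indeed, each $\Delta_jf$ is a sum of boundedly many such blocks, so \eqref{l5}
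gives $\|e^{it\Delta_D}f\|_{\dot B^{1,2}_5(L^2_T)}\le C_T\|\nabla f\|_2$ for all
$f\in H^1_0$. This bound passes to $X([-T,T])$ by Minkowski's inequality.

Estimate \eqref{l5} is weaker by $1/10$ of a derivative than the one in
\cite{IP}. This leaves just enough room to treat the boundary as flat on balls of
radius $N^{-1/2}$. The idea of summing over small balls by means of an energy
flux bound is taken from Smith \cite{S}. We quote two standard results.
\begin{itemize}
\item The Stein--Tomas theorem in $\R^3$ \cite{T}:
$\|\int_{S^2}e^{ix\cdot\omega}b(\omega)\,d\omega\|_{L^5(\R^3)}
\lesssim\|b\|_{L^2(S^2)}$.
\item The free Strichartz estimates away from the obstacle
\cite[Proposition 2.10]{BGT}: if $\chi\in C_0^\infty(\R^3)$ equals $1$ near
$\Theta$, $p>2$ and $2/p+3/q=3/2$, then
$\|(1-\chi)e^{it\Delta_D}f\|_{L^p_TL^q_x}\le C_T\|f\|_2$.
\end{itemize}

Let $\|f\|_2=1$ and $u=e^{it\Delta_D}f$. Note that
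$L^p_TL^5_x\subset L^5_xL^2_T$ for $p\ge2$. Thus \eqref{bern} handles bounded $N$,
and the pair $(p,q)=(20/9,5)$ handles $(1-\chi)u$. It remains to estimate
$\chi u$ for large $N$.

Cover $\operatorname{supp}\chi$ by balls $B$ of radius $r=N^{-1/2}$ whose doubles
have bounded overlap, and set
\[
e_B^2=\int_\R\!\int_{2B\cap\Omega}\bigl(|\nabla u|^2+r^{-2}|u|^2\bigr).
\]
By \eqref{ls} with $s=1/2$ and $s=0$, we have $\sum_Be_B^2\lesssim N$. By
\eqref{one} with $K=1/r$ and Lemma \ref{trace}, we have
$e_B^2\lesssim rN=N^{1/2}$. We claim that
\begin{equation}\label{ball}
\|u\|_{L^5(B\cap\Omega;L^2_t)}\lesssim N^{-7/20}e_B .
\end{equation}
This implies \eqref{l5}, since it gives
$\|\chi u\|^5_{L^5_xL^2_t}\lesssim N^{-7/4}\sup_Be_B^3\sum_Be_B^2\lesssim1$.

To prove the claim, take the Fourier transform in time. By Plancherel's theorem
and Minkowski's inequality, it is enough to show that
\[
\|h\|_{L^5(B\cap\Omega)}\lesssim N^{-7/20}e,\qquad\text{where }
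e^2=\int_{2B\cap\Omega}\bigl(|\nabla h|^2+r^{-2}|h|^2\bigr),
\]
whenever $h\in H^1_{\rm loc}(\overline\Omega)$ vanishes on $\partial\Omega$ and
$(\Delta+\lambda^2)h=0$ with $N/2\le\lambda\le N$.

Let $g=\phi h$, where $\phi\in C_0^\infty(2B)$ equals $1$ on $B$ and
$|\nabla^k\phi|\lesssim r^{-k}$. Then $\|g\|_2\lesssim re$,
$\|\nabla g\|_2\lesssim e$ and $\|(\Delta+\lambda^2)g\|_2\lesssim e/r$. It follows
that
\[
\lambda^2\|g\|_2^2=\|\nabla g\|_2^2+\langle(\Delta+\lambda^2)g,g\rangle
\lesssim e^2 ,
\]
and then $\|g\|_{H^2}\lesssim Ne$ by elliptic regularity.

If $2B\subset\Omega$, let $\tilde g$ be the extension of $g$ by zero. Otherwise,
choose Euclidean coordinates centered at a point of $2B\cap\partial\Omega$ in
which $\Omega$ is locally $\{x_3>\gamma(x')\}$, with $\nabla\gamma(0)=0$. On $2B$
we have $|\nabla\gamma|\lesssim r$ and $|\nabla^2\gamma|\lesssim1$. Let
$\tilde g$ be the extension of $g(x',x_3+\gamma(x'))$ that is odd in $x_3$. It
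belongs to $H^2(\R^3)$ by the Dirichlet condition. The change of variables alters
$\Delta g$ by $O(r|\nabla^2g|+|\nabla g|)$. Since $rN=1/r=N^{1/2}$, in both cases
\[
\|(\Delta+\lambda^2)\tilde g\|_{L^2(\R^3)}+N^{3/2}\|\tilde g\|_{L^2(\R^3)}
\lesssim N^{1/2}e .
\]
Let $\beta(\mu)$ be the $L^2$ norm of the Fourier transform of $\tilde g$ on the
sphere of radius $\mu$. By Plancherel's theorem, the last bound reads
$\int_0^\infty((\mu^2-\lambda^2)^2+N^3)\beta(\mu)^2\,d\mu\lesssim Ne^2$. Fourier
inversion in polar coordinates, the rescaled Stein--Tomas estimate and
Cauchy--Schwarz now give
\[
\|\tilde g\|_{L^5(\R^3)}\lesssim\int_0^\infty\mu^{2/5}\beta(\mu)\,d\mu
\lesssim N^{1/2}e\,
\Bigl(\int_0^\infty\frac{\mu^{4/5}\,d\mu}{(\mu^2-\lambda^2)^2+N^3}\Bigr)^{1/2}
\lesssim N^{1/2-17/20}e .
\]
This proves \eqref{ball}, and completes the proof of Theorem \ref{main}. \qed

\end{document}
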